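\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}

\title{A short, computer-free proof of Singh's theorem\\
on the mean orders of even and odd permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_n$ be the sum of $\sgn(\sigma)\ord(\sigma)$ over $S_n$, and let $V_n$ be the sum of the
orders of the permutations of odd order. Singh recently determined $\log(V_n/n!)$ asymptotically
and gave a computer-assisted proof that $D_n=-V_n(1+O(e^{-0.07\sqrt{n/\log n}}))$. We give a short
proof of both statements, including the constant $0.07$, that can be checked entirely by hand.
One M\"obius inversion bounds both $V_n$ and $D_n+V_n$ by products over primes, and two
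elementary inequalities compare the products.
\end{abstract}

\section{Introduction}

Put $s_n=\sqrt{n/\log n}$ and
\[
T_n=\sum_{\sigma\in S_n}\ord\sigma,\qquad
D_n=\sum_{\sigma\in S_n}\sgn(\sigma)\ord\sigma,\qquad
V_n=\sum_{\substack{\sigma\in S_n\\ \ord\sigma\text{ odd}}}\ord\sigma .
\]
Call a continuous function $F$ on $(0,1)$ \emph{admissible} if $1<F(r)\le 1/(1-r)$. For such $F$ put
\[
I(F)=\int_0^1\log F(r)\,\frac{dr}{r}=\int_0^\infty\log F(e^{-y})\,dy,
\qquad c(F)=2\sqrt{2I(F)} .
\]
These numbers are positive and finite. We use two admissible functions:
\[
U(r)=1+\sum_{j\text{ odd}}\frac{r^j}{j}=1+\frac12\log\frac{1+r}{1-r},
\qquad
B(r)=1+r-\frac{r^2}{2}+\sum_{j\ge3}\frac{r^j}{j}.
\]

\begin{theorem}
As $n\to\infty$:
\begin{enumerate}
\item[\rm(a)] $\log(V_n/n!)\sim c(U)\,s_n$;
\item[\rm(b)] $D_n=-V_n\bigl(1+O(e^{-\delta s_n})\bigr)$ for every fixed $\delta<c(U)-c(B)$,
and in particular for $\delta=0.07$.
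\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
Erd\H{o}s and Tur\'an \cite{ET} raised the problem of estimating the mean order $T_n/n!$. Schmutz
\cite{Sch} proved that its logarithm is $O(s_n)$. Goh and Schmutz \cite{GS} proved that
$\log(T_n/n!)\sim c(F_0)s_n$ with $F_0(r)=1-\log(1-r)$, and Stong \cite{St} supplied an error term.

Part (a), and part (b) with $\delta=0.07$, form the main theorem of Singh
\cite[Theorem 1.1]{Si}, where $I(U)$ and $c(U)$ are called $A_2$ and $c_2$. To our knowledge that
is the only previous proof. For (a) it uses the Goh--Schmutz decomposition of a partition and a
Tauberian theorem of Hardy and Ramanujan. For (b) it writes $D_n+V_n$ as a combination of four
signed sums and splits each into a ``free'' and a ``non-free'' part, which are estimated by
different methods. The resulting exponents are compared in ball arithmetic, using Riemann sums with
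over four million nodes and numerical maximisation on several thousand circles.

\paragraph{What is new.}
Our contribution is a simpler proof of the whole theorem.
\begin{itemize}
\item A single estimate (Proposition~\ref{prop:upper}) gives the upper bounds for both $V_n$ and
$D_n+V_n$. We apply M\"obius inversion to the entire part of the order made of primes up to
$n^{1/3}$. This costs only $\exp(O(n^{1/3}\log n))$, even when bounded trivially. It removes the
Goh--Schmutz decomposition, the four auxiliary sums and the analysis of non-free cycles.
\item One explicit function, $B$, controls all the signed Euler factors
(Lemma~\ref{lem:local}), and Cauchy--Schwarz gives the constant $0.07$ (Lemma~\ref{lem:gap}).
This removes all machine computation.
\item The sum over primes is evaluated by dominated convergence, and two one-line tail bounds
replace the Tauberian theorem.
\end{itemize}
The deepest result we quote is the prime number theorem without error term. No result of
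\cite{GS} or \cite{Si} is assumed.

We keep several ideas from those papers. The product over primes and the kind of cycle types used
for the lower bound come from \cite{GS}, and Lemma~\ref{lem:primes} is a version of a lemma found in
both. From \cite{Si} we take the passage from $\ord\sigma$ to $\lcm(2,\ord\sigma)$, the shape of the
Euler factors and the idea of bounding them on a circle, and the completion of a partition by two
odd parts. Our M\"obius inversion extends the inclusion--exclusion over the primes $3$ and $5$ used
there. The tail bounds are the standard Chernoff argument from large deviation theory.

\paragraph{Notation.}
The letter $p$ always denotes a prime, and $n$ is sufficiently large. Fix $\eta\in\{-1,0,1\}$. Put
$\chi(\ell)=1$ for odd $\ell$ and $\chi(\ell)=\eta$ for even $\ell$. For a partition $\lambda$ with
$a_\ell$ parts equal to $\ell$, let $|\lambda|$ be the sum of its parts. With $0^0=1$, put
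\[
w(\lambda)=\prod_\ell\frac{1}{a_\ell!}\Bigl(\frac{\chi(\ell)}{\ell}\Bigr)^{a_\ell},\qquad
W_n=\sum_{|\lambda|=n}w(\lambda)\lcm(2,\lambda),\qquad
G_m(u)=\sum_{j\mid m}\frac{\chi(j)u^j}{j}.
\]
Inside an $\lcm$, a partition stands for the list of its parts.

The proportion of permutations with cycle type $\lambda$ is $\prod_\ell(a_\ell!\,\ell^{a_\ell})^{-1}$.
Moreover $\lcm(2,\ord\sigma)$ differs from $\ord\sigma$ only when all cycles of $\sigma$ have odd
length, and then it equals $2\ord\sigma$ and $\sgn\sigma=1$. Hence
\begin{equation}\label{eq:W}
W_n=\frac{2V_n}{n!}\quad\text{if }\eta=0,\qquad\qquad
W_n=\frac{D_n+V_n}{n!}\quad\text{if }\eta=-1 .
\end{equation}

\section{A sum over primes}

\begin{lemma}\label{lem:primes}
Let $F$ be admissible, fix $\theta>0$, and put $t=\theta s_n/n$. Then
\[
\sum_p\log F(e^{-pt})=\Bigl(\frac{2I(F)}{\theta}+o(1)\Bigr)s_n .
\]
The same holds for the sum over $p>\sqrt n$.
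\end{lemma}

\begin{proof}
Write $s=s_n$ and $g(y)=\log F(e^{-y})$, and let $p_k$ be the $k$th prime. The sum divided by $s$
equals $\int_0^\infty g(tp_{\lceil sv\rceil})\,dv$. Since $p_k\sim k\log k$ and
$ts\log s\to\theta/2$, we have $tp_{\lceil sv\rceil}\to\theta v/2$ for each $v>0$. So the integrand
tends to $g(\theta v/2)$, whose integral is $2I(F)/\theta$. Omitting the primes $p\le\sqrt n$ does
not change this pointwise limit, because $t\sqrt n\to0$.

We have $p_k\gg k\log(1+k)$ and, by concavity, $\log(1+sv)\ge\min(1,v)\log(1+s)$. Hence
$tp_{\lceil sv\rceil}\ge a\min(v,v^2)$ for a constant $a>0$. The integrand therefore lies between
$0$ and the integrable function $-\log(1-e^{-a\min(v,v^2)})$, and dominated convergence applies.
\end{proof}

\section{The upper bound}

\begin{proposition}\label{prop:upper}
Let $F$ be admissible, and suppose that $|1+G_m(u)|\le F(|u|)$ for all even $m$ and all complex $u$
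with $0<|u|<1$. Then $|W_n|\le\exp\bigl((c(F)+o(1))s_n\bigr)$.
\end{proposition}

\begin{proof}
Put $z=n^{1/3}$ and $M=\prod_{p\le z}p^{\lfloor\log n/\log p\rfloor}$, so that $M$ is even and
$M\le n^z$. Call a prime \emph{large} if $z<p\le n$. Call a positive integer \emph{regular} if it
has the form $j$ or $jp$ with $j\mid M$ and $p$ large. This representation is unique, and we call
$j$ the \emph{cofactor}.

\medskip\noindent\emph{Step 1: fix the irregular parts.}
An irregular $\ell\le n$ has at least two large prime factors, counted with multiplicity, so
$\ell>z^2$. Thus a partition of $n$ has fewer than $z$ irregular parts. They form a partition
$\kappa$, for which there are at most $n^z$ choices, and $b=\lcm(\kappa)\le n^z$ (with $b=1$ if
$\kappa$ is empty). If $\rho$ consists of the other parts, then $w(\kappa\cup\rho)=w(\kappa)w(\rho)$
and $|w(\kappa)|\le1$. Therefore
\begin{equation}\label{eq:step1}
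|W_n|\le n^z\max_{b\le n^z,\ k\le n}\bigl|[x^k]\Phi_b(x)\bigr|,
\qquad
\Phi_b(x)=\sum_\rho w(\rho)\lcm(2,b,\rho)\,x^{|\rho|},
\end{equation}
where $\rho$ runs over all partitions into regular parts and $[x^k]$ extracts the coefficient of $x^k$.

\medskip\noindent\emph{Step 2: M\"obius inversion.}
Let $d_\rho$ be the least common multiple of $2$ and the cofactors of the parts of $\rho$. It
divides $M$. Put $p^*=1$ if $p\mid b$ and $p^*=p$ otherwise. Then
\[
\lcm(2,b,\rho)=\lcm(b,d_\rho)\prod_{\substack{p\text{ large}\\ p\mid\lcm(\rho)}}p^*,
\qquad
\lcm(b,d_\rho)=\sum_{d\mid M}\lcm(b,d)\sum_{\substack{m\mid d\\ d_\rho\mid m}}\mu(d/m),
\]
because the last inner sum is $1$ if $d=d_\rho$ and $0$ otherwise.

The condition $d_\rho\mid m$ says that $m$ is even and that every part of $\rho$ lies in one of the
disjoint blocks $\{j:j\mid m\}$ and $\{jp:j\mid m\}$, $p$ large. So for fixed $d$ and $m$ the sum
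over $\rho$ factors over the blocks. The sum of $w(\rho)x^{|\rho|}$ over the partitions with parts
in a finite set $S$ is $\exp(\sum_{\ell\in S}\chi(\ell)x^\ell/\ell)$. Since $\chi(jp)=\chi(j)$, our
blocks give $e^{G_m(x)}$ and $e^{G_m(x^p)/p}$ respectively. The factor $p^*$ is present exactly when
the block of $p$ is used. Hence
\begin{equation}\label{eq:product}
\Phi_b(x)=\sum_{d\mid M}\ \sum_{\substack{m\mid d\\ m\text{ even}}}\mu(d/m)\lcm(b,d)\,
e^{G_m(x)}\prod_{z<p\le n}\Bigl(1+p^*\bigl(e^{G_m(x^p)/p}-1\bigr)\Bigr).
\end{equation}
In particular $\Phi_b$ is entire. The absolute values of the coefficients $\mu(d/m)\lcm(b,d)$ add up
to at most $M^2\cdot bM\le n^{4z}$.

\medskip\noindent\emph{Step 3: Cauchy's inequality.}
Put $\theta=\sqrt{2I(F)}$ and $t=\theta s_n/n$, and let $|x|=e^{-t}$. For all $m,i\ge1$ we have
$|G_m(x^i)|\le-\log(1-e^{-t})\le\log n$. In particular $|e^{G_m(x)}|\le n$.

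Consider the factor of a large prime $p$ in \eqref{eq:product}. Write $G=G_m(x^p)$, so that
$|G/p|\le1$. If $p^*=1$, the factor is $e^{G/p}$. If $p^*=p$, it differs from $1+G$ by at most
$|G|^2/p$, because $|e^y-1-y|\le|y|^2$ for $|y|\le1$. As $F\ge1$, in both cases its modulus is at
most $F(e^{-pt})\exp((\log n)^2/p)$. Now $\sum_{p\le n}1/p\le\log n$, so \eqref{eq:step1},
\eqref{eq:product} and Cauchy's inequality give
\[
|W_n|\le n^{5z+1}e^{(\log n)^3}\cdot e^{nt}\prod_pF(e^{-pt}).
\]
Here $n^{5z+1}e^{(\log n)^3}=e^{o(s_n)}$. By Lemma~\ref{lem:primes} the rest is
$\exp((\theta+2I(F)/\theta+o(1))s_n)$, and $\theta+2I(F)/\theta=c(F)$.
\end{proof}

\section{The lower bound}

\begin{proposition}\label{prop:lower}
We have $V_n/n!\ge\exp\bigl((c(U)-o(1))s_n\bigr)$.
\end{proposition}

\begin{proof}
Recall that $V_n/n!$ is the sum of $w(\lambda)\lcm(\lambda)$ over the partitions of $n$ into odd
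parts. Define $q_k\ge0$ by
\[
Z(t)=\prod_{p>\sqrt n}U(e^{-pt})=\sum_{k\ge0}q_ke^{-kt}\qquad(t>0).
\]
Thus $q_k$ is the sum of $\prod1/j_p$ over all ways to choose a finite set of primes $p>\sqrt n$ and
odd numbers $j_p$ with $\sum j_pp=k$.

Fix $k\le n$. An integer up to $n$ has at most one prime factor above $\sqrt n$. So the numbers
$j_pp$ form a partition $\lambda$ of $k$ into distinct odd parts, $\lambda$ determines the choice,
and $w(\lambda)\lcm(\lambda)\ge\prod1/j_p$. Write $n-k$ as a sum of at most two odd parts, and
adjoin these same parts to every $\lambda$. Adjoining a part $\ell$ does not decrease the $\lcm$,
and it divides $w$ by $\ell a_\ell\le n$, where $a_\ell$ is the new multiplicity. Hence
\begin{equation}\label{eq:q}
V_n/n!\ge q_k/n^2\qquad(0\le k\le n).
\end{equation}

Put $K=\tfrac12c(U)s_n$ and $t=K/n$. Lemma~\ref{lem:primes} gives $Z(yt)=e^{(1/y+o(1))K}$ for each
fixed $y>0$. Fix $y>1$. Then
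\begin{align*}
\sum_{k>n}q_ke^{-kyt}&\le e^{-(y-1)K}Z(t)=e^{(2-y+o(1))K},\\
\sum_{k<n/y^4}q_ke^{-kyt}&\le e^{(y^2-y)K/y^4}Z(y^2t)=e^{(2y^{-2}-y^{-3}+o(1))K}.
\end{align*}
The numbers $2-y$ and $2y^{-2}-y^{-3}$ are smaller than $1/y$, by $(y-1)^2/y$ and $(y-1)^2/y^3$
respectively. So both sums are $o(Z(yt))$, and some $k\in[n/y^4,n]$ satisfies
$q_ke^{-kyt}\ge Z(yt)/(2n)$. For this $k$ we get $\log q_k\ge(y^{-3}+y^{-1}-o(1))K$. Insert this in
\eqref{eq:q}, let $n\to\infty$, and then let $y\to1$.
\end{proof}

\section{Two elementary inequalities}

The first lemma improves on the triangle inequality by keeping the minus sign of the quadratic
term. This is all the cancellation we need.

\begin{lemma}\label{lem:local}
If $m$ is even and $|u|=r\in(0,1)$, then
$\bigl|1+\sum_{j\mid m}(-1)^{j-1}u^j/j\bigr|\le B(r)$.
\end{lemma}

\begin{proof}
Put $Q(u)=1+u-u^2/2$ and $C(u)=Q(u)+u^3/3$. It suffices to prove
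\begin{equation}\label{eq:two}
|C(u)|\le C(r)\qquad\text{and}\qquad|Q(u)|\le Q(r)+\frac{r^3}{3}+\frac{r^6}{6}.
\end{equation}
Indeed, if $3\mid m$ we use the first inequality. If $3\nmid m$, the terms $j=3$ and $j=6$ are
absent and we use the second. In both cases we bound every remaining term by $r^j/j$.

Write $u=re^{i\varphi}$ and $v=r(1-\cos\varphi)\ge0$. For real numbers $a_j$ we have
\[
\Bigl(\sum_ja_j\Bigr)^2-\Bigl|\sum_ja_je^{ij\varphi}\Bigr|^2
=2\sum_{j<k}a_ja_k\bigl(1-\cos((k-j)\varphi)\bigr).
\]
Also $1-\cos2\varphi=(1-\cos\varphi)(2+2\cos\varphi)$ and
$1-\cos3\varphi=(1-\cos\varphi)(1+2\cos\varphi)^2$.

For the cubic, put $\alpha=1-r^2/2-r^4/6$, $\beta=1/2-r^2/3$ and $y=r(1+2\cos\varphi)$. Then
\begin{align*}
C(r)^2-|C(u)|^2
&=2r\alpha(1-\cos\varphi)-2r^2\beta(1-\cos2\varphi)+\tfrac23r^3(1-\cos3\varphi)\\
&=2v\bigl(\alpha-\beta r-\beta y+y^2/3\bigr).
\end{align*}
We have $\alpha\ge2\beta$, $0<\beta\le1/2$ and $y^2/3-\beta y\ge-3\beta^2/4$. So the last bracket is
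at least $\beta(2-r-3\beta/4)>0$, which proves the first inequality in \eqref{eq:two}.

For the quadratic, the same expansion and the inequality $4r-2\le2r^2$ give
\[
|Q(u)|^2-Q(r)^2=v(r^2+4r-2-2v)\le v(3r^2-2v)\le\tfrac98r^4 .
\]
Since $Q(r)\ge1+r/2$ and $2+r^3\ge3r$, we have $Q(r)(2+r^3)\ge2+r^3+r\ge4r$. Hence
$2Q(r)(r^3/3+r^6/6)\ge\frac43r^4>\frac98r^4$, which proves the second inequality.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $c(U)-c(B)>0.07$.
\end{lemma}

\begin{proof}
Put $P(r)=r/2-r^3/4\ge0$, so that $U(r)-B(r)=rP(r)-\sum_{k\ge3}r^{2k}/(2k)$. Since
$\log(U/B)\ge(U-B)/U$,
\begin{equation}\label{eq:gap}
I(U)-I(B)\ge\int_0^1\frac{P(r)}{U(r)}\,dr-\sum_{k\ge3}\frac1{2k}\int_0^1\frac{r^{2k-1}}{U(r)}\,dr .
\end{equation}
We have $\int_0^1P=3/16$. Termwise integration gives two telescoping sums:
\[
\int_0^1PU=\frac3{16}+\frac12\sum_{j\text{ odd}}\frac1{j(j+2)}-\frac14\sum_{j\text{ odd}}\frac1{j(j+4)}
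=\frac3{16}+\frac14-\frac1{12}=\frac{17}{48}.
\]
By Cauchy--Schwarz, the first integral in \eqref{eq:gap} is at least
$(3/16)^2/(17/48)=27/272>0.099$.

Next, $U(r)>5r/2$ on $(0,1)$. Indeed $U'(r)=1/(1-r^2)$, so $U(r)-5r/2$ is least at $r^2=3/5$. There
$r<4/5$ and $U(r)>1+r(1+\frac15+\frac9{125})>1+\frac54r>\frac52r$. So the sum in \eqref{eq:gap} is
at most
\[
\frac25\sum_{k\ge3}\frac1{2k(2k-1)}=\frac25\Bigl(\log2-\frac7{12}\Bigr)<\frac25(0.6932-0.5833)<0.044 .
\]
Thus $I(U)-I(B)>0.055$. Finally $\log U\le U-1$ gives $I(U)\le\sum_{j\text{ odd}}j^{-2}=\pi^2/8$, so
$c(B)<c(U)\le\pi<22/7$. Therefore
\[
c(U)-c(B)=\frac{8\,(I(U)-I(B))}{c(U)+c(B)}>\frac{0.44}{44/7}=0.07 .\qedhere
\]
\end{proof}

\section{Proof of the Theorem}

Take $\eta=0$. The triangle inequality gives $|1+G_m(u)|\le U(|u|)$. By \eqref{eq:W} and
Proposition~\ref{prop:upper} we have $V_n/n!\le\exp((c(U)+o(1))s_n)$. Together with
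Proposition~\ref{prop:lower} this proves (a).

Take $\eta=-1$. Lemma~\ref{lem:local} gives $|1+G_m(u)|\le B(|u|)$ for even $m$. By \eqref{eq:W} and
Proposition~\ref{prop:upper} we have $|D_n+V_n|/n!\le\exp((c(B)+o(1))s_n)$. With (a) this yields
\[
\Bigl|\frac{D_n}{V_n}+1\Bigr|\le\exp\Bigl(-\bigl(c(U)-c(B)-o(1)\bigr)s_n\Bigr).
\]
This proves (b) for every $\delta<c(U)-c(B)$, and Lemma~\ref{lem:gap} allows $\delta=0.07$. \qed

\paragraph{Remark.}
The same argument proves the theorem of Goh and Schmutz. For the upper bound take $\eta=1$ and
$F=F_0$ in Proposition~\ref{prop:upper}, and note that $T_n/n!\le W_n$. For the lower bound replace
$U$ by $F_0$ in the proof of Proposition~\ref{prop:lower}, allowing all multipliers $j_p\ge1$. Since
$U<F_0$, it follows that $V_n=o(T_n)$. So we also recover the corollary in \cite{Si} that the ratio
$2T_n/(T_n+D_n)$ of the sums of element orders of $S_n$ and $A_n$ tends to $2$ from above.

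\end{document}
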